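\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=$(\roman*)$,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathsf{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OmR}{\overline\Omega_A\mathsf{R}}
\newcommand{\omR}{\Omega^{\omega}_A\mathsf{R}}
\newcommand{\clR}{\mathrm{cl}_{\omega,\mathsf{R}}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\ini}{\mathrm{i}}

\begin{document}

\title[Pro-$\R$ closures through deterministic products]
{Pro-$\R$ closures of regular languages through deterministic products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Almeida, Costa and Zeitoun proved that the closure of a regular
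  language in the free $\omega$-semigroup over the pseudovariety $\R$
  of finite $\mathcal R$-trivial semigroups is recognized by an
  effectively constructible finite $\omega$-semigroup. We give a short,
  self-contained proof, with the same recognizing homomorphism. It
  rests on an explicit basis of neighborhoods for each $\omega$-term,
  made of left deterministic products. Neither the fullness of $\R$ nor
  a basis of its $\omega$-identities is needed.
\end{abstract}

\keywords{Profinite topology, R-trivial semigroup, omega-term,
  deterministic product, regular language, unary semigroup}

\subjclass[2020]{Primary: 20M07; Secondary: 20M35, 68Q70}

\maketitle

\section{Introduction}
\label{sec:intro}

Many questions on regular languages become topological once a
pseudovariety $\mathsf V$ of finite semigroups is fixed. For instance,
two regular languages can be separated by a language recognized in
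$\mathsf V$ exactly when their closures in the free pro-$\mathsf V$
semigroup do not meet~\cite{Alm99}. That semigroup is usually
uncountable, and so one tries to work in the countable part of it that is
described by $\omega$-terms. The problem then arises of giving a finite
description of the closure of a regular language in that part.

For the pseudovariety $\R$ of finite $\mathcal R$-trivial semigroups,
the problem was solved by Almeida, Costa and
Zeitoun~\cite[Theorem~6.1]{ACZ}. From a finite automaton they build a
finite semigroup of triples, with a unary operation that differs from
the idempotent power, and they show that it recognizes the closure of
the language of the automaton. Their proof, which is the only one we
know of, has two parts. To obtain the recognizing homomorphism, they
check by case analysis that suitable triples satisfy associativity and a
list of identities, and then apply the theorem of Almeida and
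Zeitoun~\cite{AZ} that these identities form a basis for the
$\omega$-identities of~$\R$. To identify the recognized set, they prove
that a partial order on triples is compatible with the operations,
invoke the $\omega$-fullness of~$\R$~\cite{ACZ14}, and rewrite terms by
induction along paths of the automaton.

Here we replace both parts by one observation. With an $\omega$-term
$\alpha$ we associate languages $K_n(\alpha)$ of the form
$a_1B_1^*\cdots a_kB_k^*$, which behave as a basis of neighborhoods
of~$\alpha$ in the pro-$\R$ topology. The triple of~$\alpha$ turns out
to record the action of $K_n(\alpha)$ on the automaton, for any large
$n$. As the neighborhoods of a point do not depend on the term that
names it, neither does the triple, and so no identity has to be checked,
not even associativity. As a point lies in the closure of a set when all
its neighborhoods meet that set, the triple decides membership in the
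closure. From profinite semigroup theory we use only the definition of
the topology.

The triples, their operations and their order are taken
from~\cite{ACZ}. The idea of approximating an $\omega$-term by regular
languages comes from~\cite{ACZ15}, where, for aperiodic semigroups, each
exponent $\omega$ is replaced by ``at least~$n$''. The link between $\R$,
left deterministic products and partially ordered automata is
classical~\cite{Eil,BF}, and the absorption of letters that underlies
our product of chains is familiar from the work on cumulative content
in~\cite{AW,AZ}. Our contribution is to combine these ideas in the
languages $K_n(\alpha)$ and to derive the theorem from them.

Section~\ref{sec:prelim} fixes the notation. The neighborhoods are
constructed in Section~\ref{sec:chains} and are mapped to triples in
Section~\ref{sec:triples}. The theorem is stated and proved in
Section~\ref{sec:recognition}.

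\section{Preliminaries}
\label{sec:prelim}

General background may be found in~\cite{Alm95}. We fix a finite
alphabet $A$ and write $1$ for the empty word. For a word $w$, let
$c(w)$ be its set of letters and let $\overline w$ be the word obtained
by keeping only the first occurrence of each letter. For $X\subseteq A$,
let $\sigma_X(w)$ be what remains of $w$ when its longest prefix in
$X^*$ is erased. The first letter of $\sigma_X(w)$ is denoted
$\ini_X(w)$, with $\ini_X(w)=1$ if $\sigma_X(w)=1$. For $a\in
A\cup\{1\}$, we put $\suf_a=\sigma_{A\setminus\{a\}}$. Thus, $\suf_a(w)$
is the suffix of $w$ that starts at the first $a$ if $a\in c(w)$, and it
is empty otherwise. The maps $\sigma_X$ and $\suf_a$ are applied to
languages word by word.

A finite semigroup $S$ belongs to $\R$ if $sS^1=tS^1$ implies $s=t$. In
such a semigroup,
\begin{equation}
  \label{eq:absorb}
  e=e^2\in S^1sS^1\implies es=e.
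\end{equation}
Indeed, if $e=xsy$, then $eS^1\supseteq exS^1\supseteq exsS^1\supseteq
exsyS^1=eS^1$, whence $e=ex=exs=es$. In any finite semigroup $S$, the
idempotent power $s^\omega$ of $s$ is $s^{n!}$ for all $n\ge|S|$, and
$s^{n!-1}$ has a constant value $s^{\omega-1}$ for $n>|S|$.

\emph{Terms} are the formal expressions built from the letters by a
binary product, which is not assumed associative, and a unary operation
$\alpha\mapsto\alpha^\omega$. A term $\alpha$ has a value $[\alpha]$ in
the free pro-$\R$ semigroup $\OmR$. These values form the
\emph{$\omega$-semigroup} (semigroup with a unary operation) $\omR$,
which is free over $A$ in the variety $\R^\omega$ of $\omega$-semigroups
generated by~$\R$. For $L\subseteq A^+$, we denote by $\clR(L)$ the
closure in $\omR$ of the image of~$L$.

An \emph{$\R$-homomorphism} is a homomorphism $\varphi:A^+\to S$ with
$S\in\R$. It gives each term $\alpha$ a value $\varphi(\alpha)\in S$,
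which depends only on $[\alpha]$. Let
$$U_\varphi(\alpha)=\{w\in A^+:\varphi(w)=\varphi(\alpha)\}.$$
By definition of the pro-$\R$ topology, the fibers of the continuous
extensions of the $\R$-homomorphisms form a basis of open sets
of~$\OmR$. Hence,
\begin{equation}
  \label{eq:closure}
  [\alpha]\in\clR(L)\iff
  U_\varphi(\alpha)\cap L\ne\emptyset
  \text{ for every $\R$-homomorphism }\varphi.
\end{equation}

\section{A basis of neighborhoods}
\label{sec:chains}

By a \emph{chain} we mean a language of the form
$$K=a_1B_1^*a_2B_2^*\cdots a_kB_k^*\qquad(k\ge1),$$
where the $a_j$ are letters, $B_j\subseteq\{a_1,\ldots,a_j\}$ for all
$j$, and $a_{j+1}\notin B_j$ for $j<k$.

The chain $K$ is accepted by the deterministic automaton with states
$0,\ldots,k+1$, initial state $0$ and terminal state $k$, in which $a_j$
leads from $j-1$ to $j$, the letters of $B_j$ label loops at $j$, and
all other transitions lead to $k+1$. No transition decreases the state,
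so $\mathcal R$-equivalent elements of the transition semigroup agree on
every state. Thus, \emph{every chain is recognized by an
$\R$-homomorphism}.

For every $w\in K$, the conditions on the $B_j$ give
\begin{equation}
  \label{eq:intrinsic}
  \overline w=\overline{a_1\cdots a_k}
  \qquad\text{and}\qquad
  \{a\in A:wa\in K\}=B_k.
\end{equation}
This word and this set therefore depend only on the language $K$. We
denote them $u(K)$ and $B(K)$, and we let $c(K)=c(u(K))$. Note also that
$\sigma_X(K)=a_jB_j^*\cdots a_kB_k^*$, where $j$ is least such that
$a_j\notin X$, and that $\sigma_X(K)=\{1\}$ if there is no such~$j$.

For chains $K$ and $M$, let
$$K\circ M=K\,\sigma_B(M),\qquad\text{where }B=B(K).$$
This is again a chain: $\sigma_B(M)$ is $\{1\}$ or starts with a letter
outside $B$, and the letters erased from $M$ already occur in~$K$. We put
$K^{\circ1}=K$ and $K^{\circ(r+1)}=K^{\circ r}\circ K$, so that
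$c(K^{\circ r})=c(K)$. The language $K\,c(K)^*$ is also a chain, obtained
from $K$ by replacing $B_k$ with $c(K)$.

\begin{Lemma}
  \label{l:product}
  Let $K$ and $M$ be chains. Then $KM\subseteq K\circ M$. If a
  homomorphism $\varphi$ defined on $A^+$ is constant on $K$, then
  $\varphi(K\circ M)=\varphi(K)\varphi(M)$.
\end{Lemma}

\begin{proof}
  Let $B=B(K)$, $x\in K$, and $y\in M$. Write $y=z\,\sigma_B(y)$ with
  $z\in B^*$. Since $xz\in K$, we have $xy=xz\,\sigma_B(y)\in K\circ M$.
  If $\varphi$ is constant on $K$, then $\varphi(x)=\varphi(xz)$, and so
  $\varphi(x\,\sigma_B(y))=\varphi(xy)$.
\end{proof}

\begin{Def}
  \label{def:Kn}
  For $n\ge1$, we associate a chain $K_n(\alpha)$ with each term
  $\alpha$ by letting $K_n(a)=\{a\}=a\emptyset^*$ for $a\in A$, and
  $$K_n(\alpha\beta)=K_n(\alpha)\circ K_n(\beta),\qquad
  K_n(\alpha^\omega)=K^{\circ n!}\,c(K)^*
  \quad\text{with }K=K_n(\alpha).$$
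\end{Def}

For example, $K_n(a^\omega(ab)^\omega)=a^{n!}a^*\,b(ab)^{n!-1}\{a,b\}^*$.
The next result says that the $K_n(\alpha)$ and the $U_\varphi(\alpha)$
may be used interchangeably as neighborhoods of~$\alpha$.

\begin{Prop}
  \label{p:basis}
  Let $\alpha$ be a term.
  \begin{enumerate}
  \item\label{it:small} For every $\R$-homomorphism $\varphi:A^+\to S$
    and every $n\ge|S|$, we have $K_n(\alpha)\subseteq U_\varphi(\alpha)$.
  \item\label{it:open} For every $n\ge1$, there is an $\R$-homomorphism
    $\varphi$ such that $U_\varphi(\alpha)\subseteq K_n(\alpha)$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  \ref{it:small} We show that $\varphi(K_n(\alpha))=\{\varphi(\alpha)\}$
  by induction on~$\alpha$. This is clear for letters, and products are
  handled by Lemma~\ref{l:product}. Suppose that $\varphi$ has the
  constant value $s$ on $K=K_n(\alpha)$. By the same lemma, it has the
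  constant value $s^{n!}=s^\omega$ on $K^{\circ n!}$. Each $a\in c(K)$
  occurs in the words of $K^{\circ n!}$, so that
  $s^\omega\varphi(a)=s^\omega$ by~\eqref{eq:absorb}. Hence, $\varphi$
  has the constant value $s^\omega$ on $K_n(\alpha^\omega)$.

  \ref{it:open} For $m\ge n$, let $\alpha_m$ be the word obtained from
  $\alpha$ by replacing every exponent $\omega$ with $m!$. Then
  $\alpha_m\in K_n(\alpha)$, by induction on~$\alpha$. Indeed, products
  are handled by Lemma~\ref{l:product}, which also shows that $w\in K$
  implies
  $$w^{m!}=w^{n!}\,w^{m!-n!}\in K^{\circ n!}\,c(K)^*.$$
  Now, let $\varphi$ be an $\R$-homomorphism recognizing the chain
  $K_n(\alpha)$. For large $m$, we have
  $\varphi(\alpha_m)=\varphi(\alpha)$. Thus, the fiber
  $U_\varphi(\alpha)$ of $\varphi$ meets $K_n(\alpha)$, and so it is
  contained in it.
\end{proof}

\section{The triple of a chain}
\label{sec:triples}

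Let $\G=(Q,A,\delta)$ be a finite $A$-labeled digraph, where $\delta$ is
a homomorphism from $A^*$ to the monoid $\mathcal B(Q)$ of binary
relations on~$Q$. The identity relation is also denoted~$1$. For
$M\subseteq A^*$ and $X\subseteq A$, let
$$\Delta(M)=\bigcup_{w\in M}\delta(w)
\qquad\text{and}\qquad
\varepsilon(X)=\Delta(X^*).$$
Clearly, $\Delta(MM')=\Delta(M)\Delta(M')$. We set $N=|\mathcal B(Q)|+1$.

The following definitions are those of~\cite{ACZ}. A \emph{triple}
$(F,B,u)$ consists of a nonempty word $u$ without repeated letters, a
set $B\subseteq c(u)$, and a function $F:A\cup\{1\}\to\mathcal B(Q)$
with value $1$ outside $c(u)$. Triples are partially ordered by letting
$(F,B,u)\le(G,C,v)$ if $u=v$, $B\subseteq C$, and $F(a)\subseteq G(a)$
for all~$a$. Their product is $(F,B,u)(G,C,v)=(H,D,\overline{uv})$, where
$$H(a)=
\begin{cases}
  F(a)\,G(\ini_B(v))&\text{if }a\in c(u),\\
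  G(a)&\text{otherwise,}
\end{cases}
\qquad
D=
\begin{cases}
  B&\text{if }c(v)\subseteq B,\\
  C&\text{otherwise.}
\end{cases}
$$
For $x=(F,B,u)$, let $x^1=x$ and $x^{r+1}=x^rx$. Then $x^r=(F_r,B,u)$,
where $F_r(a)=F(a)F(\ini_B(u))^{r-1}$ for $a\in c(u)$. Hence, $x^{n!}$
has a constant value $(F_\omega,B,u)$ for $n\ge N$. The unary operation
on triples is
$$x^{[\omega]}=(F',c(u),u),\qquad\text{where }
F'(a)=F_\omega(a)\,\varepsilon(c(u))\text{ for }a\in c(u).$$

These formulas simply describe what the operations of
Definition~\ref{def:Kn} do to the following data.

\begin{Def}
  The triple of a chain $K$ is $\tau(K)=(F,B(K),u(K))$, where
  $F(a)=\Delta(\suf_a(K))$.
\end{Def}

If $\tau(K)=(F,B,u)$ and $X\subseteq A$, then, in every word of $K$, the
leftmost letter outside $X$ is the first occurrence of $\ini_X(u)$, if
there is such a letter. Therefore,
\begin{equation}
  \label{eq:tail}
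  \Delta(\sigma_X(K))=F(\ini_X(u)).
\end{equation}

\begin{Lemma}
  \label{l:tau}
  The following hold for all chains $K$ and $M$:
  \begin{enumerate}
  \item\label{it:mult} $\tau(K\circ M)=\tau(K)\tau(M)$;
  \item\label{it:omega} $\tau(K^{\circ n!}c(K)^*)=\tau(K)^{[\omega]}$
    for $n\ge N$;
  \item\label{it:mono} if $K\subseteq M$, then $\tau(K)\le\tau(M)$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Let $\tau(K)=(F,B,u)$ and $\tau(M)=(G,C,v)$.

  \ref{it:mult} The words of $K\circ M$ are the $x\,\sigma_B(y)$ with
  $x\in K$ and $y\in M$. Since $B\subseteq c(x)$, no first occurrence of
  a letter in $xy$ is erased in passing to $x\,\sigma_B(y)$. Hence,
  $u(K\circ M)=\overline{uv}$ and
  $$\suf_a(K\circ M)=
  \begin{cases}
    \suf_a(K)\,\sigma_B(M)&\text{if }a\in c(u),\\
    \suf_a(M)&\text{otherwise.}
  \end{cases}
  $$
  Applying $\Delta$, and \eqref{eq:tail} for $M$, we get the function
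  $H$. The last star of $K\circ M$ is $B^*$ if $\sigma_B(M)=\{1\}$, that
  is, if $c(v)\subseteq B$, and it is $C^*$ otherwise.

  \ref{it:omega} By~\ref{it:mult}, we have
  $\tau(K^{\circ n!})=(F_\omega,B,u)$. Appending $c(u)^*$ to this chain
  keeps $u$, turns the last star into $c(u)^*$, and appends $c(u)^*$ to
  $\suf_a(K^{\circ n!})$ for each $a\in c(u)$.

  \ref{it:mono} Applying~\eqref{eq:intrinsic} to both chains, with the
  same word $w\in K$, gives $u=v$ and $B\subseteq C$. Moreover,
  $\suf_a(K)\subseteq\suf_a(M)$ for every~$a$.
\end{proof}

Each letter $a$ has the triple $\tau(\{a\})=(F,\emptyset,a)$, with
$F(a)=\delta(a)$. Let $\nu(\alpha)$ be the triple obtained by evaluating
the term $\alpha$ on these triples, with $\omega$ interpreted as
$[\omega]$. By induction on $\alpha$, parts \ref{it:mult}
and~\ref{it:omega} of Lemma~\ref{l:tau} yield
\begin{equation}
  \label{eq:nu}
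  \nu(\alpha)=\tau(K_n(\alpha))\qquad\text{for all }n\ge N.
\end{equation}

\section{Recognition of the closure}
\label{sec:recognition}

Let $S_0(\G)$ be the set of all triples $\nu(\alpha)$. It is finite and
it can be computed from $\G$, by closing the set of triples of letters
under the two operations. For a triple $x=(F,B,u)$, let
$\xi(x)=F(\ini_\emptyset(u))$.

\begin{Thm}[{\cite[Theorem~6.1]{ACZ}}]
  \label{t:main}
  Let $\G=(Q,A,\delta)$ be a finite $A$-labeled digraph.
  \begin{enumerate}
  \item\label{it:hom} The formula $\rho_\G([\alpha])=\nu(\alpha)$
    defines an onto homomorphism $\rho_\G:\omR\to S_0(\G)$. In
    particular, $S_0(\G)$ is an $\omega$-semigroup in $\R^\omega$.
  \item\label{it:rec} Let $I,T\subseteq Q$, let $L\subseteq A^+$ be the
    language recognized by the automaton $(Q,A,\delta,I,T)$, and let
    $$P=\{x\in S_0(\G):\xi(x)\cap(I\times T)\ne\emptyset\}.$$
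    Then $\rho_\G^{-1}(P)=\clR(L)$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  \ref{it:hom} Both $\alpha\mapsto[\alpha]$ and $\nu$ are onto and
  respect the two operations, so it suffices to show that
  $[\alpha]=[\beta]$ implies $\nu(\alpha)=\nu(\beta)$. By
  Proposition~\ref{p:basis}, there are an $\R$-homomorphism $\varphi$
  and an integer $n\ge N$ such that
  $$K_n(\alpha)\subseteq U_\varphi(\alpha)
  =U_\varphi(\beta)\subseteq K_N(\beta).$$
  Lemma~\ref{l:tau}\ref{it:mono} and~\eqref{eq:nu} give
  $\nu(\alpha)\le\nu(\beta)$. By symmetry, equality holds.

  \ref{it:rec} For every $n\ge N$, we have
  $\xi(\nu(\alpha))=\Delta(K_n(\alpha))$, by~\eqref{eq:nu} and
  by~\eqref{eq:tail} with $X=\emptyset$. Thus, for every such $n$,
  $$\nu(\alpha)\in P\iff K_n(\alpha)\cap L\ne\emptyset.$$
  If $\nu(\alpha)\in P$, then every $U_\varphi(\alpha)$ meets $L$ by
  Proposition~\ref{p:basis}\ref{it:small}. Conversely, if every
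  $U_\varphi(\alpha)$ meets $L$, then so does $K_N(\alpha)$ by
  Proposition~\ref{p:basis}\ref{it:open}, and $\nu(\alpha)\in P$. In view
  of~\eqref{eq:closure}, this completes the proof.
\end{proof}

In~\cite{ACZ}, the codomain of $\rho_\G$ is taken to be the set
$S^\omega(\G)$ of all triples such that, for $a\in c(u)$ and
$X\subseteq Y\subseteq A$,
$$F(a)\subseteq\varepsilon(c(u)),\qquad
F(a)\varepsilon(B)=F(a),\qquad
F(\ini_X(u))\subseteq\varepsilon(Y)F(\ini_Y(u)).$$
The triple of any chain $K$ has these properties, as one sees by
applying $\Delta$ to
$$\suf_a(K)\subseteq c(u)^*,\qquad
\suf_a(K)B^*=\suf_a(K),\qquad
\sigma_X(K)\subseteq Y^*\sigma_Y(K).$$
Hence, $S_0(\G)\subseteq S^\omega(\G)$. The generators, the operations
and the acceptance condition being the same, our $\rho_\G$ is the
homomorphism of~\cite{ACZ}, and Theorem~\ref{t:main}\ref{it:rec} is
exactly the equality stated there. Triples outside the image of
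$\rho_\G$ do not affect that equality, and we prove nothing about them.

We end by recording, as in~\cite{ACZ}, the effective content of the
theorem.

\begin{Cor}
  Given regular languages $L_1,\ldots,L_r\subseteq A^+$, one can
  construct a finite member of $\R^\omega$ that recognizes all Boolean
  combinations of the sets $\clR(L_j)$, and one can decide whether such
  a combination is empty. If automata for the $L_j$ have $m$ states in
  total, then the recognizer has at most
  $3\cdot|A|!\cdot2^{(m^2+1)|A|}$ elements.
\end{Cor}

\begin{proof}
  Let $\G$ be the disjoint union of the underlying digraphs of the
  automata. By Theorem~\ref{t:main}, each combination is the preimage of
  a computable subset of $S_0(\G)$ under the onto homomorphism
  $\rho_\G$, and so it is empty if and only if that subset is empty. In a
  triple $(F,B,u)$, there are at most $2^{m^2|A|}$ choices for $F$,
  $2^{|A|}$ for $B$, and $\sum_{j=0}^{|A|}|A|!/j!<3\cdot|A|!$ for~$u$.
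\end{proof}

The applications to pointlike and idempotent pointlike sets
in~\cite[Section~6]{ACZ} combine this corollary with the tameness
of~$\R$, and they carry over without change.

\end{document}
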